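# A short proof of the classification of radial cubic minimal cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tkachev proved that a radial eigencubic is of Clifford type or has one of 18 exceptional types, at least 12 of which occur. We prove this using only linear algebra and Hurwitz's theorem on composition algebras. The same argument excludes the six undecided types and shows that each of the other twelve contains exactly one cubic.

## 1. Introduction

A *radial eigencubic* is a nonzero cubic form $f$ on $\mathbb R^n$ with

$$|\nabla f|^2\Delta f-\langle(\operatorname{Hess}f)\nabla f,\nabla f\rangle=\lambda|x|^2f,\qquad\lambda\in\mathbb R.\tag{1}$$

Its zero set is a minimal cone. Hsiang [H] asked for all solutions up to *congruence*, that is, up to orthogonal substitutions and nonzero factors. Cubes of linear forms are trivial solutions and are excluded throughout.

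Let $S_0,\dots,S_q$ be anticommuting traceless symmetric involutions of $\mathbb R^{2m}$. Then

$$f(z,y)=\tfrac12\sum_l z_l\langle S_ly,y\rangle\tag{2}$$

solves (1) with $\lambda=-2$ [T2]. A radial eigencubic is of *Clifford type* if it is congruent to some form (2), and *exceptional* otherwise.

Let $p$ be a maximum point of $f$ on the unit sphere. The *type* $(n_1,n_2)$ of $f$ consists of the multiplicities of $-1$ and $-\frac12$ as eigenvalues of $\operatorname{Hess}f(p)/(6f(p))$.

### Previous results

Tkachev [T1] proved that $f$ is harmonic and that its type is well defined. His main theorem says that an exceptional $f$ with $n>2$ has one of 18 types. Twelve of them, listed below, occur. He left undecided the other six:

$$(2,5),\ (5,8),\ (9,8),\ (3,14),\ (3,26),\ (7,26).$$

His proof uses the classification of cubic solutions of the eiconal equation [T3], the Hurwitz–Radon bound, and long matrix computations. To reach 18 types it also uses the classification theorem of Cecil–Chi–Jensen [CCJ] and Immervoll [I] for isoparametric hypersurfaces.

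Nadirashvili, Tkachev and Vlăduţ [NTV, Ch. 6] recast the theory in terms of nonassociative algebras, using an auxiliary Jordan algebra and the classification of formally real Jordan algebras. Fox and Tkachev [FT2] recently gave a new treatment of the case $n_2=0$. They report in [FT1] that an unpublished manuscript excludes further types, including $(2,5)$ and $(3,14)$. In October 2026, some types were still described as neither realized nor excluded [T4].

### The result

Let $\mathbb F_d=\mathbb R,\mathbb C,\mathbb H,\mathbb O$ for $d=1,2,4,8$. Let $H_r(\mathbb F_d)$ be the space of Hermitian $r\times r$ matrices, with the trace inner product.

| cubic | $d$ | type | $n$ |
|---|---|---|---|
| Cartan's cubic (9) | $1,2,4,8$ | $(d+1,0)$ | $5,8,14,26$ |
| $\frac13\operatorname{tr}X^3$ on the traceless part of $H_4(\mathbb F_d)$ | $1,2,4$ | $(0,3d+2)$ | $9,15,27$ |
| $\operatorname{Re}\det$ on $H_3(\mathbb F_d)\otimes_{\mathbb R}\mathbb C$ | $1,2,4,8$ | $(1,3d+2)$ | $12,18,30,54$ |
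| $\langle x\times y,z\rangle$ on $(\operatorname{Im}\mathbb O)^3$ | $1$ | $(4,5)$ | $21$ |

**Theorem.** *Let $f$ be a radial eigencubic on $\mathbb R^n$.*

*(a) The form $f$ is harmonic, its type does not depend on $p$, and*
$$n=3n_1+2n_2-1,\qquad \operatorname{tr}(\operatorname{Hess}f)^3=3(n_1-1)\lambda f.$$

*(b) If $f$ is exceptional, then either $n=2$ and $f$ is congruent to $t^3-3ts^2$, or the type of $f$ is in the table. The twelve cubics in the table are exceptional radial eigencubics of the stated types.*

*(c) Every exceptional $f$ with $n>2$ is congruent to one of these twelve cubics.*

Parts (a) and (b) contain Tkachev's theorem. What is new is the proof, the exclusion of all six undecided types, and the complete list (c), which solves Hsiang's problem for (1). Uniqueness in the first and third rows was already in [T1].

The proof decomposes $\mathbb R^n$ with respect to a copy of the cubic $x_1x_2x_3$. Almost all the restrictions then come from one identity, (10). The only classification result used is the following.

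**Hurwitz's theorem** (see [M, Part II, Ch. 2]). *Let $X,Y,Z$ be Euclidean spaces of the same dimension $d>0$, and let $*:X\times Y\to Z$ be bilinear with $|x*y|=|x||y|$. Then $d\in\{1,2,4,8\}$, and the three spaces can be identified isometrically with $\mathbb F_d$ so that $\langle x*y,z\rangle=\operatorname{Re}(xyz)$.*

The algebraic language and the statement of Lemma 2 come from [NTV] and [T1]. Lemma 4(a),(b) is a coordinate-free version of part of the "degenerate form" of [T1]. As I recall, Tkachev has also announced in lectures a "tetrad decomposition" of the kind used in Section 4. All these facts are proved here.

## 2. Idempotents

Let $V=\mathbb R^n$ and let $T$ be the third derivative of $f$. Define a commutative product by $\langle xy,z\rangle=T(x,y,z)$, and put $L_xy=xy$. Then $6f=T(x,x,x)$, $\nabla f=\frac12x^2$ and $\operatorname{Hess}f=L_x$. With $\theta=-2\lambda/3$, equation (1) becomes

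$$T(x,x^2,x^2)-|x^2|^2\operatorname{tr}L_x=\theta|x|^2T(x,x,x).\tag{3}$$

An *idempotent* is an element $c\ne0$ with $c^2=c$. By Lagrange's rule, $p/(6f(p))$ is one. Rescaling $f$ rescales $c$, but changes neither $L_c$ nor $\theta|c|^2$. So assume for now that $|c|=1$.

Let $A=L_c|_{c^\perp}$. Substitute $x=c+w$ with $w\perp c$ in (3), so that $x^2=c+2Aw+w^2$. The terms of degree $0$, $1$ and $2$ in $w$ give

$$\operatorname{tr}A=-\theta,\qquad\operatorname{tr}L_w=0,\qquad\chi(A)=0,\quad\text{where }\chi(t)=4t^3+\theta(4t^2-t-1).$$

In particular, $f$ is harmonic if and only if $\theta=1$. The terms of degree $3$ and $4$ give

$$4T(A^2w,w,w)+4T(Aw,Aw,w)+(4\theta-2)T(Aw,w,w)=\theta T(w,w,w),\tag{4}$$

$$T(c,w^2,w^2)+4T(w,Aw,w^2)-(1-\theta)|w^2|^2=3\theta|w|^2\langle Aw,w\rangle.\tag{5}$$

If $Aw=tw$ and $Av=sv$, polarizing (4) gives $R(t,s)\,T(w,w,v)=0$, where

$$R(t,s)=4(3t^2+2ts+s^2)+(4\theta-2)(2t+s)-3\theta.$$

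For $s\ne t$ we may subtract $(\chi(t)-\chi(s))/(t-s)=0$. Thus, for eigenvalues $t$ and $s$,

$$R(t,t)=3(4t-1)(2t+\theta),\qquad R(t,s)=(4t-2)(2t+s+\theta)\quad(s\ne t).\tag{6}$$

**Lemma 1.** *The form $f$ is harmonic.*

*Proof.* Take $c$ at a maximum point. The second derivative test gives $A\le\frac12$. If $\theta=0$, then $A=0$, and (5) gives $w^2=0$ on $c^\perp$. Then $f$ is a cube, which we excluded.

Suppose $\theta\ne0,1$. Since $\operatorname{tr}A\ne0$, we have $c^\perp\ne0$. Choose an eigenvalue $t$ of $A$ that is either the only eigenvalue or a simple root of $\chi$. It has the following properties.

- $t\notin\{0,\pm\frac12,-1\}$, since at these points $\chi$ is a nonzero multiple of $\theta$ or of $1-\theta$.
- $2t+\theta\ne0$, since otherwise $\chi(t)=-2t(2t+1)(t-1)\ne0$.
- $t\notin\{\frac14,\frac13\}$. Otherwise $\theta$ is $\frac1{16}$ or $\frac16$, and $\chi(X)/\theta$ is $(4X-1)(16X^2+5X+1)$ or $(3X-1)(8X^2+4X+1)$. The only real root is then positive, contradicting $\operatorname{tr}A=-\theta<0$.

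If $s\ne t$ is another eigenvalue and $r$ is the third root of $\chi$, then $2t+s+\theta=t-r\ne0$. So by (6), $R(t,s)\ne0$ for every eigenvalue $s$. Hence a unit $t$-eigenvector $w$ satisfies $w^2=tc$.

Now (5) reads $4t^3+\theta t^2=3\theta t$. Subtracting $\chi(t)=0$ gives $\theta(t+1)(3t-1)=0$, a contradiction. ∎

Consequently $\theta|c|^2=1$ for every idempotent. **From now on we scale $f$ so that $\lambda=-2$.** Then $\theta=\frac43$ and $|c|^2=\frac34$. Write $V_t$ for the $t$-eigenspace of $L_c$. Until Section 6, the dimensions $n_1,n_2,n_3$ of $V_{-1},V_{-1/2},V_{1/2}$ refer to a chosen idempotent.

**Lemma 2.** *For every idempotent $c$, we have $c^\perp=V_{-1}\oplus V_{-1/2}\oplus V_{1/2}$, with $n_3=2n_1+n_2-2$ and $n=3n_1+2n_2-1$. Moreover:*

- *$V_{-1}V_{-1}\subset\mathbb Rc$;*
- *$\mathbb Rc\oplus V_{-1/2}$ is a subalgebra;*
- *$T$ vanishes on $V_{1/2}$.*

*Proof.* In the scaling $|c|=1$ we have $\theta=1$ and $\chi(t)=(t+1)(4t^2-1)$. The dimension formulas follow from $\operatorname{tr}L_c=0$. The three rules follow from (6). ∎

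The gradient of (3) is now

$$x^2x^2+4x(xx^2)=4|x|^2x^2+\tfrac83T(x,x,x)\,x.\tag{7}$$

Fix $g\in V$, pair (7) with $g$ for $x\perp g$, and polarize. If $x_1,\dots,x_4\in g^\perp$ are eigenvectors of $L_g$ whose eigenvalues have sum $\sigma$, we get

$$\sum\big\langle(L_g+\sigma)(x_1x_2),x_3x_4\big\rangle=\sigma\sum\langle x_1,x_2\rangle\langle x_3,x_4\rangle.\tag{8}$$

Both sums run over the three pairings $12|34$, $13|24$, $14|23$.

**Lemma 3.** *If $n_2=0$, then $d=n_1-1$ lies in $\{0,1,2,4,8\}$, and $f$ is congruent to Cartan's cubic on $\mathbb R^2\oplus\mathbb F_d^3$ (with $\mathbb F_0=0$):*

$$t^3+\tfrac32t\big(|z_1|^2+|z_2|^2-2|z_3|^2-2s^2\big)+\tfrac{3\sqrt3}2s\big(|z_1|^2-|z_2|^2\big)+3\sqrt3\operatorname{Re}(z_1z_2z_3).\tag{9}$$

*Proof.* Here $n_3=2d$, so $d\ge0$. For $\xi\in V_{-1}$ and $\zeta\in V_{1/2}$, Lemma 2 gives $\xi\zeta\in V_{1/2}$. Equation (8) for $g=c$ and $\xi,\xi,\zeta,\zeta$ gives $|\xi\zeta|=|\xi||\zeta|$. Thus $L_\xi^2=|\xi|^2$ on $V_{1/2}$.

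Fix a unit $\xi_0\in V_{-1}$. Let $Z_1,Z_2$ be the $(+1)$- and $(-1)$-eigenspaces of $L_{\xi_0}$ on $V_{1/2}$, and let $Z_3=V_{-1}\cap\xi_0^\perp$. For $\xi\in Z_3$, the operator $L_\xi$ anticommutes with $L_{\xi_0}$ on $V_{1/2}$, so it interchanges $Z_1$ and $Z_2$. Hence all three spaces have dimension $d$. If $d>0$, Hurwitz's theorem gives $T(z_1,z_2,z_3)=\operatorname{Re}(z_1z_2z_3)$. Expanding $3\sqrt3\,f(tc/|c|+s\xi_0+z_1+z_2+z_3)$ yields (9). ∎

## 3. Square-zero elements and frames

**Lemma 4.** *Let $|e|=1$ and $e^2=0$. Then $L_e^3=L_e$. Let $K$ be the kernel of $L_e$, let $M^\pm$ be its $(\pm1)$-eigenspaces, and put $M=M^+\oplus M^-$.*

*(a) $KK\subset M$ and $MM\subset K$. For $a,a'\in M^\pm$ we have $aa'=\pm\langle a,a'\rangle e$.*

*(b) Put $[x,y]=2\langle x_K,y_K\rangle+\langle x_M,y_M\rangle$, where subscripts denote orthogonal projections. If $a,a'$ both lie in $M^+$ or both in $M^-$, and $w,w'\in K\cap e^\perp$, then*

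$$[aw,a'w']+[aw',a'w]=2\langle a,a'\rangle\langle w,w'\rangle.\tag{10}$$

*(c) If $KK=0$, then $f$ is of Clifford type.*

*Proof.* Put $x=e+w$ with $w\perp e$ in (3). The terms of degree 2 give $L_e^3=L_e$. Those of degree 3 give

$$3T(L_e^2w,w,w)+3T(L_ew,L_ew,w)=T(w,w,w).$$

So $T$ vanishes on three eigenvectors in $e^\perp$ unless their eigenvalues satisfy $r^2+s^2+t^2+rs+st+tr=1$. Up to order, the solutions are $(\pm1,0,0)$ and $(1,-1,0)$. This proves (a).

For (b) we may assume $a,a'\in M^+$, replacing $e$ by $-e$ if necessary. Apply (8) with $g=e$ to $a,a',w,w'$, so that $\sigma=2$. By (a), the term containing $aa'$ vanishes, and the products in the other two terms lie in $K\oplus M^-$. On that space $\langle(L_e+2)x,y\rangle=[x,y]$.

For (c), note that $KK=0$ implies $KM\subset M$. By (a) and (b), for a unit $w\in K\cap e^\perp$ the operator $L_w$ interchanges $M^+$ and $M^-$ isometrically. Hence $L_z^2=|z|^2$ on $M$ for all $z\in K$. Also $f(z+y)=\frac12\langle L_zy,y\rangle$ for $z\in K$ and $y\in M$. This is (2). ∎

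A *frame* is an orthonormal triple $e_1,e_2,e_3$ with $e_i^2=0$ and $e_ie_j=e_k$. Here and below $\{i,j,k\}=\{1,2,3\}$. Each frame has the idempotent $\frac12(e_1+e_2+e_3)$.

**Lemma 5.** *Let $c$ be an idempotent. If $n_2\ge2$, then $c$ is the idempotent of a frame. If $n_2=1$, then $f$ is of Clifford type or a frame exists.*

*Proof.* For $\eta\in V_{-1/2}$, write $\eta^2=-\frac23|\eta|^2c+h$ with $h\in V_{-1/2}$. Equation (8) for $g=c$ and $\eta,\eta,\eta,\eta$ gives $\frac13|\eta|^4+\frac52|h|^2=2|\eta|^4$. Thus

$$|h|^2=\tfrac23|\eta|^4,\qquad|\eta^2|^2=|\eta|^4.\tag{11}$$

Suppose first that some unit $\eta\in V_{-1/2}$ has $f(\eta)=0$. This holds if $n_2\ge2$, because $f$ is odd. Then $\eta\eta^2$ is orthogonal to $c$, so it lies in $V_{-1/2}$. Differentiating the second identity in (11) gives $\eta\eta^2=\eta$. By (7), the unit vector $e=-\eta^2$ satisfies $e^2=0$.

From $e=\frac23c-h$ we get $ce=c-\frac12e$. Hence $a=2c-e$ and $b=\sqrt2\,\eta$ satisfy

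$$ea=a,\qquad eb=-b,\qquad ab=0,\qquad|a|^2=|b|^2=2.$$

By Lemma 4(a), $a^2=2e=-b^2$. So $e,\frac12(a+b),\frac12(a-b)$ is a frame with idempotent $c$.

Now let $n_2=1$, and let $\eta$ be a unit vector of $V_{-1/2}$. Then $h=\tau\eta$ with $\tau^2=\frac23$, and $e=\frac23c+\tau\eta$ is a unit vector with $e^2=0$. If $KK=0$, Lemma 4(c) applies.

Otherwise, after a possible change of the sign of $e$, there is $a\in M^+$ with $|a|^2=2$ and $T(a,K,K)\ne0$. After a possible change of the sign of $a$, there is a unit $w\in K\cap e^\perp$ with $(aw)_K=\mu w$ and $\mu<0$. For $b\in M^-$, equation (8) for $g=e$ and $a,a,b,w$ gives

$$0=\langle ab,aw\rangle=\mu\langle ab,w\rangle=\mu\langle b,aw\rangle.$$

Since also $aw\perp M^+$, we get $aw=\mu w$, and (10) gives $\mu=-1$. So $w$ is a $(-\frac12)$-eigenvector of the idempotent $\frac12(e+a)$, and $f(w)=0$. The first case now provides a frame. ∎

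## 4. The decomposition defined by a frame

Fix a frame, with span $E$ and idempotent $c$. Let $K_i$, $M_i$, $M_i^\pm$ be the spaces of Lemma 4 for $e_i$. In Sections 4 and 5, the letters $r,s,t$ denote signs.

**Lemma 6.** *There is an orthogonal decomposition*

$$V=E\oplus U_1\oplus U_2\oplus U_3\oplus D_1\oplus D_2\oplus D_3,\qquad D_i=D_i^+\oplus D_i^-,$$

*with isometries $u\mapsto u_i$ from a single space $U$ onto each $U_i$, such that*

$$e_iu_i=0,\qquad e_iu_j=-u_k,\qquad e_iy=sy,\qquad e_jy=0\qquad(y\in D_i^s).$$

*The spaces $D_i^+$ and $D_i^-$ have the same dimension $d_i$. For the idempotent $c$,*

$$\mathbb Rc\oplus V_{-1/2}=E\oplus D_1^-\oplus D_2^-\oplus D_3^-,\qquad n_1=\dim U,\qquad n_2=2+d_1+d_2+d_3.$$

*Proof.* Let $W=E^\perp$ and $A_i=L_{e_i}|_W$. The operators $P_i=A_i^2$ are orthogonal projections. Since $e_j\pm e_k\in M_i^\pm$, Lemma 4(a) gives $(e_j\pm e_k)w=0$ for $w\in W\cap M_i^\pm$. Equivalently,

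$$A_jA_i=-A_kP_i.\tag{12}$$

Exchanging $i$ with $j$ and transposing gives $A_jA_i=-P_jA_k$. Hence $A_kP_i=P_jA_k$. Applying this twice shows that the $P_i$ commute.

For $I\subset\{1,2,3\}$, let $W_I$ be the subspace on which $P_i=1$ for $i\in I$ and $P_i=0$ otherwise. If $k\notin I$, then $A_k$ kills $W_I$. If $k\in I$, it maps $W_I$ isometrically onto $W_{I'}$, where $I'$ is obtained from $I$ by exchanging $i$ and $j$.

We have $W_\emptyset=0$ because $L_c$ is invertible. The space $W_{123}=e_2W_{123}$ lies both in $M_1$ and in $M_1M_1\subset K_1$, so it is also zero.

Put $D_i=W_{\{i\}}$, $U_i=W_{\{j,k\}}$ and $U=U_1$. Define $u_1=u$, $u_2=-A_3u$ and $u_3=-A_2u$. Then (12) gives $A_1u_2=-u_3$, and the multiplication rules follow. The eigenspaces $D_i^\pm$ of $A_i$ on $D_i$ have equal dimension because $\operatorname{tr}L_{e_i}=0$.

Finally, $L_c$ has eigenvalues $1,-\frac12,-\frac12$ on $E$. It has eigenvalues $-1,\frac12,\frac12$ on the span of $u_1,u_2,u_3$ for $u\ne0$, and it equals $s/2$ on $D_i^s$. ∎

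In particular,

$$K_i=\mathbb Re_i\oplus U_i\oplus D_j\oplus D_k,\qquad M_i^s=\mathbb R(e_j+se_k)\oplus\{u_j-su_k:u\in U\}\oplus D_i^s.$$

Write $y*z=\sqrt2\,yz$.

**Lemma 7.** *(a) $U_iU_i=0$ and $u_ju_k=-|u|^2e_i$.*

*(b) If $y\in D_i^s$ and $z\in D_j^t$, then*
$$y*z\in D_k^{-st},\qquad|y*z|=|y||z|,\qquad y*(y*z)=|y|^2z.$$

*(c) Either two of the $d_i$ vanish and $f$ is of Clifford type, or $d_1=d_2=d_3=d\in\{1,2,4,8\}$.*

*Proof.* (a) By Lemma 4(a), $(u_j-su_k)^2=2s|u|^2e_i$ for both signs $s$. Thus $u_ju_k=-|u|^2e_i$ and $u_j^2+u_k^2=0$. The latter holds for all three pairs, so $u_i^2=0$.

(b) The triple $-se_i,-te_j,st\,e_k$ is also a frame. By Lemmas 2 and 6, $E\oplus D_i^s\oplus D_j^t\oplus D_k^{-st}$ is therefore a subalgebra. The product $yz$ is orthogonal to $E$ by Lemma 6. It is orthogonal to $D_i\oplus D_j$ because $T$ vanishes on $K_k$. So $yz\in D_k^{-st}\subset K_i$. Now (10) at $e_i$ gives $2|yz|^2=|y|^2|z|^2$. Polarizing in $z$ gives the last formula.

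(c) If, say, $d_2=d_3=0$, then $K_1K_1=0$ by (a), and Lemma 4(c) applies. If two of the $d_i$ are positive, (b) shows that the third is at least as large as both. Then all three are positive, hence equal, and Hurwitz's theorem applies. ∎

In the second case of (c), call the frame *balanced*.

## 5. The possible types

**Proposition 8.** *For a balanced frame, one of the following holds:*

- *$n_1=0$ and $d\le4$;*
- *$n_1=1$;*
- *$n_1=4$ and $d=1$.*

*Proof.* In this proof $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Every identity remains valid when the indices are permuted cyclically.

**Step 1: the remaining products.** Let $y\in D_i^s$. Both $y$ and $u_j$ lie in $M_i\cap K_j$, so

$$yu_j\in K_i\cap M_j=\mathbb Re_i\oplus U_i\oplus D_j.$$

This product is orthogonal to $e_i$ by Lemma 6, and to $D_j$ by Lemma 7(b). Also $y(u_j-su_k)=0$ by Lemma 4(a). So there is an operator $B_y$ on $U$ with

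$$yu_j=\tfrac1{\sqrt2}(B_yu)_i,\qquad yu_k=\tfrac s{\sqrt2}(B_yu)_i.\tag{13}$$

It is skew, because $T(y,u_i,u_j)=0$ by Lemma 7(a).

By Lemmas 4(a), 6 and 7, the product $yu_i$ is orthogonal to $E$, $U_i$, $D_j$, $D_k$ and $D_i^s$. Its components in $U_j$ and $U_k$ follow from (13). Hence

$$yu_i=-\tfrac1{\sqrt2}\big((B_yu)_j+s(B_yu)_k\big)+sJ_uy,\qquad J_uy\in D_i^{-s}.\tag{14}$$

This defines an operator $J_u$ on each $D_i$, which is skew by the symmetry of $T$. Finally, put $\omega(u,v,w)=T(u_1,v_2,w_3)$. This form is alternating by Lemma 7(a).

**Step 2: four identities.** Let $y\in D_1^s$, $z\in D_2^t$, $z'\in D_3^r$ and $u,v\in U$. Put $\hat v=v_2-sv_3\in M_1^s$. We apply (10) at $e_1$, noting that $yu_1\in M_1$ and $yz,yz'\in K_1$.

The choice $(a,a';w,w')=(y,y;u_1,u_1)$ gives

$$|B_yu|^2+|J_uy|^2=|u|^2|y|^2.\tag{15}$$

The choice $(y,\hat v;z,u_1)$ gives $2\langle(yz)u_1,\hat v\rangle+\langle yu_1,z\hat v\rangle=0$. By (13) and (14), the two terms are $-s\langle B_{y*z}u,v\rangle$ and $s\langle B_yu,B_zv\rangle$. So $B_{y*z}=-B_zB_y$. Together with its transpose, this says

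$$B_yB_z=-B_zB_y=B_{y*z}.\tag{16}$$

The choice $(y,\hat v;z,z')$ gives $t\,T(y,J_vz,z')=sr\,T(y,z,J_vz')$. By Lemma 7(b), both sides vanish unless $t=sr$. Hence, on $D_1\times D_2\times D_3$,

$$T(J_vy,z,z')=T(y,J_vz,z')=T(y,z,J_vz').\tag{17}$$

The choice $(y,\hat v;u_1,u_1)$ gives $T(u_1,yu_1,\hat v)=0$. By (14) and Lemma 7(a),

$$\omega(u,B_yu,v)=0\quad\text{whenever }J_u=0.\tag{18}$$

**Step 3: splitting $U$.** Take unit vectors $y_1\in D_1^s$ and $y_2\in D_2^t$, and put $y_3=y_1*y_2$. Then $y_i*y_j=y_k$ by Lemma 7(b). By (16), the operators $B_i=B_{y_i}$ satisfy $B_iB_j=-B_jB_i=B_k$. Therefore

$$B_i^2=B_iB_jB_k=B_k^2,\qquad B_1^3=B_1B_2^2=B_3B_2=-B_1.$$

So $\Pi=-B_1^2=-B_2^2=-B_3^2$ is an orthogonal projection. Since $y_1$ and $y_2$ were chosen independently, $\Pi$ does not depend on them. Thus $B_y^2=-|y|^2\Pi$ for $y$ in any of the six spaces $D_i^\pm$.

Let $U'$ and $U''$ be the image and kernel of $\Pi$. By (15), $J_u=0$ for $u\in U'$, and $J_u^2=-|u|^2$ for $u\in U''$.

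We claim that $\dim U''\le1$. If $u,v\in U''$ were orthonormal, $J_u$ and $J_v$ would be invertible and would anticommute. But (17) gives

$$T(J_uJ_vy,z,z')=T(y,J_uz,J_vz')=T(J_vJ_uy,z,z').$$

Then $T$ would vanish on $D_1\times D_2\times D_3$, contradicting Lemma 7(b). In particular, $n_1\le1$ if $U'=0$.

**Step 4: if $U'\ne0$, then $d=1$ and $n_1=4$.** An operator that anticommutes with $B_1$ and $B_2$ commutes with $B_3=B_1B_2$. So *an operator on $U'$ that anticommutes with all three $B_i$ is zero.* We use this twice.

If $d>1$, take a unit $y\in D_1^s$ orthogonal to $y_1$. Then $B_y$ anticommutes with $B_1$, by polarizing $B_y^2=-|y|^2\Pi$. It anticommutes with $B_2$ and $B_3$ by (16). Since $B_y$ is invertible on $U'$, this is impossible. So $d=1$.

Next, for $v\in U$, let $\Omega$ be the skew operator on $U'$ representing $\omega(\cdot,\cdot,v)$. By (18), $\langle\Omega u,B_iu\rangle=0$ on $U'$, which says that $\Omega$ anticommutes with $B_i$. Hence $\omega(U',U',U)=0$. Since $\dim U''\le1$, we get $\omega=0$.

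Now fix a unit $u\in U'$, and let $v\in U$. By Lemma 7(a) and $\omega=0$, the product $(v_2-v_3)u_1$ has no component in any $U_i$. Its component in $E$ is $\langle u,v\rangle(e_2-e_3)$. By (13) and (14), its coefficient along a unit vector $y$ is

- $0$ for $y\in D_1^+$;
- $-\sqrt2\,\langle B_yu,v\rangle$ for $y\in D_1^-\subset M_1$;
- $\pm\frac1{\sqrt2}\langle B_yu,v\rangle$ for $y$ in one of the four lines $D_2^\pm,D_3^\pm\subset K_1$.

Let $y_0$ be a unit vector of $D_1^-$, and let $y$ run over one unit vector from each of the four lines. Then (10) gives

$$2|v|^2=2\langle u,v\rangle^2+2\langle B_{y_0}u,v\rangle^2+\sum_y\langle B_yu,v\rangle^2.$$

Summing over an orthonormal basis of $U$ gives $2n_1=2+2+4$.

**Step 5: if $U=0$, then $d\ne8$.** Let $y\in D_2^+$ and $y'\in D_2^-$. Then $yy'$ lies in $K_2\cap M_1\cap M_3=\mathbb Re_2$ and is orthogonal to $e_2$, so $yy'=0$.

For $z\in D_3^t$ and $z'\in D_3^{-t}$, equation (8) with $g=e_1$ and $\sigma=0$ gives $\langle yz,y'z'\rangle=\langle yz',y'z\rangle$. The same argument applies with the indices 1 and 3 exchanged. By Lemma 7(b), this means

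$$y*(y'*z)=y'*(y*z)\qquad(z\in D_1\oplus D_3).\tag{19}$$

Let $y_0,\dots,y_{d-1}$ be an orthonormal basis of $D_2^+$. By Lemma 7(b), the maps $z\mapsto y_0*(y_l*z)$, for $1\le l<d$, are anticommuting complex structures on $D_3^+$. A basis of $D_2^-$ gives a second such family, which commutes with the first by (19).

Six anticommuting complex structures on $\mathbb R^8$ generate all real $8\times8$ matrices. Indeed, each nonempty product of distinct ones anticommutes with one of the six, and so has trace zero. This makes the $2^6$ ordered products linearly independent. If $d=8$, the second family would therefore consist of real scalars, which is absurd. ∎

## 6. Proof of parts (a) and (b)

By Lemmas 3, 5 and 7, $f$ is of Clifford type, or is congruent to (9), or has a balanced frame.

### The trace identity

Put $\kappa(x)=\operatorname{tr}L_x^2$. For the form (2), the Hessian gives directly

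$$\kappa=2m|z|^2+2(q+1)|y|^2.$$

In the other two cases, $\kappa$ is a multiple of $|x|^2$. For (9), this follows by taking the Laplacian of Cartan's identity $|\nabla f|^2=9|x|^4$ [C].

For a balanced frame, note that Lemma 4(a) gives $\operatorname{tr}L_eL_x=(\dim M)\langle e,x\rangle$ for every unit $e$ with $e^2=0$. So every nonzero square-zero element is an eigenvector of $\kappa$. The three $e_i$ have the same eigenvalue, $2(n_1+d+1)$. The elements

$$e_i+u_i\quad(u\in U),\qquad e_j-se_k+\sqrt2\,y\quad(y\in D_i^s,\ |y|=1)$$

have square zero and span $V$. None is orthogonal to $E$, so they all have that same eigenvalue.

Since $f$ is harmonic, the Laplacian of (1) is

$$\operatorname{tr}L_x^3=2(n+6)f-\langle\nabla\kappa,\nabla f\rangle.$$

In all three cases, Euler's identity shows that the right side is $\alpha f$ for a constant $\alpha$. At any idempotent we have $f(c)=\frac18$ and, by Lemma 2, $\operatorname{tr}L_c^3=\frac34(1-n_1)$. Hence $\alpha=6(1-n_1)$. So $n_1$, and with it $n_2$, does not depend on the idempotent. This proves (a).

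For the form (2) we get $\alpha=6(1-q)$, so its type is $(q,m+1-q)$. If its $\kappa$ is a multiple of $|x|^2$, then $m=q+1$ and $n_2=2$. Therefore the cubics (9), which have $n_2=0$, and the cubics with a balanced frame, which have $n_2=3d+2$, are exactly the exceptional ones. Lemma 3 and Proposition 8 now give the list of types in (b).

### The examples

It remains to check that each cubic in the table is harmonic, satisfies (1), and has the stated type. For harmonic $f$, equation (1) says that $\frac12\langle\nabla|\nabla f|^2,\nabla f\rangle=T(x,\nabla f,\nabla f)$ equals $-\lambda|x|^2f$.

1. Cartan's cubics are harmonic and satisfy $|\nabla f|^2=9|x|^4$ [C], which implies (1). Their type is read off from (9).

2. Let $f=\frac13p_3$, where $p_l=\operatorname{tr}X^l$. The linear form $\Delta f$ is invariant under unitary conjugation, hence zero. We have $\nabla f=X^2-\frac14p_2I$. For four eigenvalues with sum zero, Newton's identities give $p_5=\frac56p_2p_3$. So
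$$T(X,\nabla f,\nabla f)=2p_5-p_2p_3=2p_2f.$$
The matrices $\frac12\operatorname{diag}(1,1,-1,-1)$, $\frac12\operatorname{diag}(1,-1,1,-1)$ and $\frac12\operatorname{diag}(1,-1,-1,1)$ form a frame. The spaces $D_i^\pm$ correspond to the six entries above the diagonal.

3. The form $f=\operatorname{Re}\det$ is the real part of a holomorphic function, hence harmonic. The complex gradient $x^\#$ of $\det$ satisfies $(x^\#)^\#=(\det x)x$ [M, Part II, Ch. 4], and $\nabla f=\overline{x^\#}$. So
$$T(x,\nabla f,\nabla f)=2\langle x,(\det x)x\rangle=2|x|^2f.$$
The diagonal matrix units form a frame. The spaces $D_i$ correspond to the three complexified entries above the diagonal.

4. The form $f=\langle x\times y,z\rangle$ is trilinear, hence harmonic. From $|\nabla f|^2=\sum_{\rm cyc}(|x|^2|y|^2-\langle x,y\rangle^2)$ we get
$$\tfrac12\langle\nabla|\nabla f|^2,\nabla f\rangle=2(|x|^2+|y|^2+|z|^2)f.$$
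The vectors $(\mathbf i,0,0),(0,\mathbf j,0),(0,0,\mathbf k)$ form a frame. Here $D_1=(0,\mathbb R\mathbf k,\mathbb R\mathbf j)$, and $D_2,D_3$ are similar.

In cases 2–4 the frame is balanced with the stated $d$. So $n_2=3d+2$, and $n$ determines $n_1$. This proves (b), and with it Tkachev's theorem. ∎

**Remark.** The two criteria of [T1, Theorems 3 and 4] also follow. We showed above that $f$ is exceptional if and only if $n_2\in\{0,5,8,14,26\}$ and $\kappa$ is a multiple of $|x|^2$.

The other criterion is that $f$ is of Clifford type if and only if $f|_{V_{-1/2}}$ is nonzero and reducible. For $n_2\le1$ this follows from Lemma 3, (11) and part (b). For $n_2\ge2$, Lemmas 5–7 show that the restriction is

$$x_1x_2x_3-\tfrac12\sum x_i|y_i|^2+T(y_1,y_2,y_3),\qquad\sum x_i=0,\quad y_i\in D_i^-.$$

If $d_2=d_3=0$, it is divisible by $x_1$. If the frame is balanced, it is the determinant on the traceless part of $H_3(\mathbb F_d)$, which is Cartan's irreducible cubic.

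## 7. Uniqueness: proof of part (c)

This section is not needed for Tkachev's theorem. Lemma 3 settles the case $n_2=0$. For a balanced frame, Sections 4 and 5 express $T$ in terms of $B$, $J$, $\omega$ and the products $*:D_i\times D_j\to D_k$. By Hurwitz's theorem, $T$ on $D_1^-\times D_2^-\times D_3^-$ is unique up to isometries. We show that in each case of Proposition 8 the other data are then forced.

**Case $n_1=1$.** Here $B=0$ and $\omega=0$. For a unit $u\in U$, identify $D_i^+$ with $D_i^-$ by $J_u$. By (17), applying $J_u$ to two arguments of $T(y,z,z')$ changes its sign. This determines all the products $*$.

**Case $n_1=4$.** The $B_i$ make $U'\ne0$ a quaternionic vector space, so $U=U'$. Thus $J=0$ and $\omega=0$. Take $y_i\in D_i^-$ in Step 3, and identify $U$ with $\mathbb H$ so that the $B_i$ are the left multiplications by $\mathbf i,\mathbf j,\mathbf k$.

Every skew operator on $\mathbb H$ has the form $x\mapsto ax+xb$ with $a,b$ imaginary. Such an operator anticommutes with two of the $B_i$ only if it is a multiple of the third. So by (16), each $D_i^+$ has a unit vector $y$ with $B_y=B_i$. Then (16) determines $*$.

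**Case $n_1=0$.** Label the six spaces by the edges of a tetrahedron with vertices $0,1,2,3$, putting $X_{0i}=D_i^+$ and $X_{jk}=D_i^-$. Lemma 7(b) says that two edges of a face multiply onto the third. Equation (19) and its cyclic versions say that

$$(x_{\alpha\beta}*x_{\beta\gamma})*x_{\gamma\delta}=x_{\alpha\beta}*(x_{\beta\gamma}*x_{\gamma\delta})$$

for distinct vertices $\alpha,\beta,\gamma,\delta$, where $x_{\alpha\beta}\in X_{\alpha\beta}$.

Fix unit vectors $g\in X_{01}$ and $h\in X_{13}$. Multiplication by $g$ identifies $X_{12}$ with $X_{02}$, and $X_{13}$ with $X_{03}$. Multiplication by $g*h$ identifies $X_{13}$ with $X_{01}$. Associativity gives

$$\begin{aligned}(g*x_{12})*x_{23}&=g*(x_{12}*x_{23}),\\ \big((g*h)*x_{31}\big)*x_{12}&=g*\big(h*(x_{31}*x_{12})\big),\\ x_{01}*(x_{12}*x_{23})&=(x_{01}*x_{12})*x_{23}.\end{aligned}$$

These formulas determine the products on the faces $023$, $012$ and $013$, in that order, from those on the face $123$.

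So each type contains at most one exceptional congruence class, and Section 6 supplies one. ∎

## References

[C] É. Cartan, Sur des familles remarquables d'hypersurfaces isoparamétriques dans les espaces sphériques, *Math. Z.* 45 (1939), 335–367.

[CCJ] T. Cecil, Q.-S. Chi, G. Jensen, Isoparametric hypersurfaces with four principal curvatures, *Ann. of Math.* 166 (2007), 1–76.

[FT1] D. J. F. Fox, V. G. Tkachev, Algebraic constructions of cubic minimal cones, arXiv:2410.14267.

[FT2] D. J. F. Fox, V. G. Tkachev, Idempotent manifolds and quadratic flows of cubic forms with radial infinity-Laplacian, arXiv:2611.41364.

[H] W.-Y. Hsiang, Remarks on closed minimal submanifolds in the standard Riemannian $m$-sphere, *J. Differential Geom.* 1 (1967), 257–267.

[I] S. Immervoll, On the classification of isoparametric hypersurfaces with four distinct principal curvatures in spheres, *Ann. of Math.* 168 (2008), 1011–1024.

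[M] K. McCrimmon, *A Taste of Jordan Algebras*, Springer, 2004.

[NTV] N. Nadirashvili, V. Tkachev, S. Vlăduţ, *Nonlinear Elliptic Equations and Nonassociative Algebras*, Math. Surveys Monogr. 200, Amer. Math. Soc., 2014.

[T1] V. G. Tkachev, On a classification of minimal cubic cones in $\mathbb R^n$, arXiv:1009.5409.

[T2] V. G. Tkachev, Minimal cubic cones via Clifford algebras, *Complex Anal. Oper. Theory* 4 (2010), 685–700.

[T3] V. G. Tkachev, A generalization of Cartan's theorem on isoparametric cubics, *Proc. Amer. Math. Soc.* 138 (2010), 2889–2895.

[T4] V. G. Tkachev, Hsiang cubics as spherical Chebyshev polynomials: equioscillation and idempotent quadrature, arXiv:2610.13532.
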